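# Interpolation of abstract Hardy spaces at and beyond the endpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernicot and Zhao proved that, under an $L^\sigma$ bound on the underlying approximation operators, their abstract Hardy space interpolates with $L^2$ for $\sigma'<p\le2$. We show that for $\sigma<\infty$ the same hypothesis gives strong type at $p=\sigma'$ and on an interval below $\sigma'$, and we find the sharp order of the gain. We also determine exactly which rearrangement-invariant bounds can replace the hypothesis. As consequences, the Blunck–Kunstmann weak type criterion yields strong type when $p_0>1$, and generalized Gaussian estimates are an open condition in the exponent.

## 1. Introduction

### Setting

Let $(X,d,\mu)$ be a space of homogeneous type, with quasi-triangle constant $\kappa$ and $\mu(tQ)\le C_\mu t^D\mu(Q)$ for all balls $Q$ and $t\ge1$. As usual, balls are open and Lebesgue's differentiation theorem holds. A constant is *structural* if it depends only on $\kappa,C_\mu,D$. Put
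$$\langle f\rangle_{r,Q}=\Big(\frac1{\mu(Q)}\int_Q|f|^r\,d\mu\Big)^{1/r},\qquad M_rf(x)=\sup_{Q\ni x}\langle f\rangle_{r,Q},$$
and omit $r$ when $r=1$. The $L^2$ pairing is $(f,h)$. Negative powers of $\mu(X)$ are $0$ if $\mu(X)=\infty$.

For each ball $Q$, let $B_Q$ be a bounded linear operator on $L^2$, and let $A_Q=I-B_Q$. An *atom* is a function $B_Qf$ with $f$ supported in $Q$ and $\|f\|_2\le\mu(Q)^{-1/2}$. The space $H^1$ of [BZ] consists of the sums $\sum\lambda_i\varphi_i$ of atoms with $\sum|\lambda_i|<\infty$, normed by $\inf\sum|\lambda_i|$. The basic hypothesis is that, for some $a\geq 1$,
$$\langle A_Q^*h\rangle_{\sigma,Q}\le a\inf_QM_2h\qquad\text{for all balls }Q\text{ and all }h\in L^2.\tag{$H_\sigma$}$$

For a sublinear operator $T$ on $L^2$, put
$$N_1=\sup_{\varphi\text{ atom}}\|T\varphi\|_1,\qquad N_2=\|T\|_{L^2\to L^{2,\infty}}.$$
Call $p\in(1,2)$ an *interpolation exponent* if there is a constant $C$ such that every $T$ with $N_1,N_2<\infty$ satisfies
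$$\|Tf\|_p\le C\,N_2^{\theta}\big(N_1+N_2\mathbf 1_{\mu(X)<\infty}\big)^{1-\theta}\|f\|_p,\qquad f\in L^2\cap L^p,\quad\theta=2/p'.\tag{1}$$

### Previous results

The main theorem of Bernicot and Zhao [BZ, Theorem 5.3] assumes $(H_\sigma)$ with $\sigma>2$. It gives (1) for $\sigma'<p<2$ and linearizable $T$, with the $H^1\to L^1$ and $L^2\to L^2$ norms in place of $N_1,N_2$.

Bernicot [B] showed that bounds on atoms suffice and allowed base exponents other than $2$. He also identified the real interpolation spaces when $\mu(X)=\infty$ and $H^1\subset L^1$. His range is again $p>\sigma'$. Both papers describe this range as optimal, on the basis of an example that rules out a gain independent of $a$.

At the endpoint $p_0=\sigma'$, the criterion of Blunck and Kunstmann [BK], [A, Theorem 1.1] gives *weak* type $(p_0,p_0)$ under stronger hypotheses. The recent version [BEK, Theorem 5.1] also concludes weak type. Remark 5.12 of [BZ] notes that this argument does not seem to work under the weaker hypotheses of that paper.

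The proofs in [BZ] and [B] use the good-$\lambda$ theorem of Auscher and Martell [AM, Theorem 3.1], which extends [CP], [ACDH] and [S]. That theorem turns local $L^s$ bounds into global $L^r$ bounds for $r<s$. (The operator version, Theorem 3.7 in the arXiv text of [AM], also lists the endpoint. Its proof invokes Remark 3.6 there, which excludes the limiting weight class needed for that exponent. Nothing beyond the endpoint is claimed.)

### New results

**Theorem A.** Assume $(H_\sigma)$ with $2<\sigma<\infty$. There is $c>0$, depending only on $\sigma$ and structural constants, such that with
$$\sigma_*=\sigma+c\,a^{-\sigma},$$
every $p\in(\sigma_*',2)$ is an interpolation exponent. In particular, (1) holds at $p=\sigma'$ and on an interval below it. If $\mu(X)=\infty$, then for these $p$,
$$(H^1,L^2)_{2/p',r}=L^{p,r},\qquad1\le r\le\infty.$$
The order $a^{-\sigma}$ is sharp: for every $a>1$, (1) can fail at $p'=\sigma+\sigma/(a^\sigma-1)$.

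The hypothesis can also be weakened. Let $E$ be a rearrangement-invariant Banach function space on $(0,1)$ in the sense of [BS], so that $E$ has the Fatou property. Let $\|f\|_{E,Q}$ be the $E$-norm of the decreasing rearrangement of $f|_Q$ with respect to $\mu/\mu(Q)$. Consider
$$\big\||A_Q^*h|^2\big\|_{E,Q}\le a^2\inf_Q(M_2h)^2 .\tag{$H_E$}$$
For $E=L^{\sigma/2}$ this is $(H_\sigma)$.

**Theorem B.** Let $1<p<2$.

1. If $t^{-2/p'}\notin E$ and $(H_E)$ holds, there is $p_*<p$ such that every exponent in $(p_*,2)$ is an interpolation exponent.
2. If $t^{-2/p'}\in E$, there is a uniformly $L^2$-bounded family $(B_Q)$ on $X=[1,\infty)$ satisfying $(H_E)$ with $a^2=\|t^{-2/p'}\|_E$, and a linear operator that is bounded on $L^2$ and from $H^1$ to $L^1$, but not on $L^p$.

For example, interpolation at and below $\sigma'$ survives if $L^\sigma$ is replaced in $(H_\sigma)$ by a larger Lorentz space $L^{\sigma,r}$ with $r<\infty$. It fails for $L^{\sigma,\infty}$.

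Next we describe the exact range for an individual family. Put
$$\|h\|_*=\sup_Q\langle B_Q^*h\rangle_{2,Q}=\sup_{\varphi\text{ atom}}|(\varphi,h)|,$$
and consider the inequality
$$\|h\|_q\le C\|h\|_2^{2/q}\big(\|h\|_*+\mu(X)^{-1/2}\|h\|_2\big)^{1-2/q},\qquad h\in L^2.\tag{$I_q$}$$

**Theorem C.** Suppose only that the atoms are bounded in $L^1$. Then $p\in(1,2)$ is an interpolation exponent if and only if $(I_{p'})$ holds. The interpolation exponents form an open interval $(p_*,2)$, possibly empty.

Section 5 contains the applications. In particular, for semigroups with Davies–Gaffney bounds, $(H_{p'})$ is *necessary and sufficient* for interpolation at $p$.

The mechanism is related to Gehring's lemma [G]; see [ABES] for nonlocal versions. That lemma does not apply directly, since $A_Q^*h$ changes with $Q$ and no reverse Hölder inequality for $h$ is available. Instead we iterate the good-$\lambda$ argument, choosing the ratio between consecutive levels separately on each ball.

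## 2. A self-improving good-λ inequality

Fix $1<s<\infty$, $\alpha\ge1$, and a space $E$ with $t^{-1/s}\notin E$. The main example is $E=L^s$.

**Lemma 1 (choice of a level).** For every $\eta>0$ there is $J>1$ with the following property. If $u\ge0$ and $\|u\|_E\le\alpha$, then for some $k\in[1,J]$,
$$\int_0^1(u-k)_+\,dt\le\eta k^{1-s}.\tag{2}$$
For $E=L^s$ one can take $\log J=\alpha^s/(\eta s(s-1))$.

*Proof.* Suppose (2) fails for every $k\in[1,J]$. If $E=L^s$, then
$$\eta\log J<\int_0^\infty k^{s-2}\int_0^1(u-k)_+\,dt\,dk=\frac{\|u\|_s^s}{s(s-1)},$$
which contradicts the stated choice of $J$.

For general $E$, choose $\delta>0$ with $\delta^s/(s-1)\le\eta$ and $\delta s'\le\eta$. Put $v_J(t)=\min(\delta t^{-1/s},J)$. We claim that
$$\int(v_J-k)_+\le\int(u-k)_+\qquad\text{for all }k\ge0.$$
For $k\ge J$ the left side vanishes. For $1\le k\le J$ it is at most $\int_k^\infty(\delta/y)^s\,dy\le\eta k^{1-s}$. For $k<1$ it is at most $\delta s'\le\eta\le\int(u-1)_+$. This proves the claim.

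Since $\int_0^tu^*=\inf_{k\ge0}\big(tk+\int(u-k)_+\big)$, we get $\int_0^tv_J\le\int_0^tu^*$ for all $t$. The Hardy–Littlewood–Pólya principle [BS, Chapter 2, Theorem 4.6] says that this implies $\|v_J\|_E\le\|u\|_E\le\alpha$. By the Fatou property, $\|v_J\|_E\to\infty$ as $J\to\infty$. So any $J$ with $\|v_J\|_E>\alpha$ works. ∎

We use the following standard covering. Let $\Omega\ne X$ be open and let $Z\subset\Omega$ be bounded. Apply Vitali's lemma to the balls $B(x,d(x,X\setminus\Omega))$, $x\in Z$. It selects disjoint balls $W_i\subset\Omega$ such that the balls $Q_i=5\kappa^2W_i$ cover $Z$. No $Q_i$ is contained in $\Omega$, and
$$\sum_i\mu(Q_i)\le C\mu\Big(\bigcup_iW_i\Big).\tag{3}$$

**Theorem 2.** Let $F,G\ge0$ be measurable, with $F$ integrable on balls. Suppose that for every ball $Q$ there are functions $G_Q,H_Q\ge0$ with
$$F\le G_Q+H_Q\ \text{ a.e. on }Q,\qquad\langle G_Q\rangle_Q\le\inf_QG,\qquad\|H_Q\|_{E,Q}\le\alpha\inf_QMF.$$
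Put $\Omega_\lambda=\{MF>\lambda\}$. There are $\varepsilon,\gamma,C>0$, depending only on $E,s,\alpha$ and structural constants, such that
$$\mu\{MF>K\lambda,\ G\le\gamma\lambda\}\le CK^{-s-\varepsilon}\mu(\Omega_\lambda)\tag{4}$$
whenever $K\ge1$, $\lambda>0$ and $\Omega_\lambda\ne X$. If $E=L^s$, then $\varepsilon\ge c\alpha^{-s}$ with $c>0$ independent of $\alpha$.

*Proof.* Call a ball *$\lambda$-good* if it is not contained in $\Omega_\lambda$.

**Step 1: localization.** Let $Q$ be $\lambda$-good with radius $r$, and let $R$ be a ball meeting $3\kappa^2Q$.

If $R$ has radius at least $r$, a fixed dilate of $R$ contains $Q$, hence a point where $MF\le\lambda$. Thus $\langle F\rangle_R\le b\lambda$ for a structural constant $b\ge2$. If $R$ has radius less than $r$, then $R\subset\widetilde Q:=\Lambda Q$ for a structural constant $\Lambda\geq 1$. Consequently, for $k\ge1$,
$$3\kappa^2Q\cap\Omega_{bk\lambda}\subset\{M(F\mathbf 1_{\widetilde Q})>bk\lambda\}.\tag{5}$$

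**Step 2: one generation.** The constant $\eta>0$ is fixed below. Take $J$ from Lemma 1 and put $\gamma=\eta J^{1-s}$. Suppose that $Q$ is $\lambda$-good and meets $\{G\le\gamma\lambda\}$. Then
$$\langle G_{\widetilde Q}\rangle_{\widetilde Q}\le\gamma\lambda,\qquad\|H_{\widetilde Q}/\lambda\|_{E,\widetilde Q}\le\alpha.$$
Lemma 1 gives $k=k(Q,\lambda)\in[1,J]$ such that the function
$$\psi=\big(G_{\widetilde Q}+(H_{\widetilde Q}-k\lambda)_+\big)\mathbf 1_{\widetilde Q}$$
satisfies $\|\psi\|_1\le2\eta k^{1-s}\lambda\,\mu(\widetilde Q)$.

We have $F\mathbf 1_{\widetilde Q}\le k\lambda+\psi$ and $b\ge2$. So (5) and the weak type $(1,1)$ of $M$ give
$$\mu(3\kappa^2Q\cap\Omega_{bk\lambda})\le\mu\{M\psi>k\lambda\}\le C\eta k^{-s}\mu(Q).$$

Apply the covering to $\Omega=\Omega_{bk\lambda}$ and $Z=Q\cap\Omega$. Since $Q\not\subset\Omega$, the balls $W_i$ have radius at most $2\kappa r$, so they lie in $3\kappa^2Q\cap\Omega$. By (3), the set $Q\cap\Omega_{bk\lambda}$ is covered by $bk\lambda$-good balls $Q_i$ with
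$$\sum_i\mu(Q_i)\le C_0\eta k^{-s}\mu(Q),$$
where $C_0$ is structural.

Now fix $\eta=(2C_0b^s)^{-1}$, which determines $J$ and $\gamma$. Define $\varepsilon$ by $(bJ)^\varepsilon=2$. Then
$$\sum_i\mu(Q_i)\le\tfrac12(bk)^{-s}\mu(Q)\le(bk)^{-s-\varepsilon}\mu(Q).\tag{6}$$
If $E=L^s$, then $\log(bJ)\le C\alpha^s$, so $\varepsilon\ge c\alpha^{-s}$.

**Step 3: iteration.** We claim that for all $K\ge1$, all $\lambda>0$ and all $\lambda$-good balls $Q$,
$$\mu\big(Q\cap\Omega_{K\lambda}\cap\{G\le\gamma\lambda\}\big)\le(bJ/K)^{s+\varepsilon}\mu(Q).\tag{7}$$
This is trivial for $K\le bJ$. Assume it for $K\le2^nbJ$, and let $bJ<K\le2^{n+1}bJ$. We may assume that $Q$ meets $\{G\le\gamma\lambda\}$.

Take $k$ and $Q_i$ from Step 2, and put $\lambda_1=bk\lambda$ and $K_1=K/(bk)$. Then $1<K_1\le2^nbJ$. The set in (7) is covered by the sets
$$Q_i\cap\Omega_{K_1\lambda_1}\cap\{G\le\gamma\lambda_1\}.$$
By the induction hypothesis and (6), its measure is at most
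$$(bJ/K_1)^{s+\varepsilon}(bk)^{-s-\varepsilon}\mu(Q)=(bJ/K)^{s+\varepsilon}\mu(Q).$$
This proves (7).

Finally, apply the covering to $\Omega_\lambda$ and $Z=\Omega_\lambda\cap B(x_0,\rho)$. Sum (7) using (3), and let $\rho\to\infty$. This gives (4). ∎

**Corollary 3.** If also $F\in L^1$, then for $1<r<s+\varepsilon$,
$$\|MF\|_r\le C\big(\|G\|_r+\mu(X)^{-1/r'}\|F\|_1\big).$$

*Proof.* By the weak type $(1,1)$ bound, $\Omega_\lambda\ne X$ for $\lambda>C\|F\|_1/\mu(X)$. The same bound shows that $\Phi(t)=\int_0^tr\lambda^{r-1}\mu(\Omega_\lambda)\,d\lambda$ is finite. Integrating (4), and using $\mu(\Omega_{K\lambda})\le\mu(X)$ for the remaining $\lambda$, gives
$$K^{-r}\Phi(Kt)\le CK^{-s-\varepsilon}\Phi(t)+\gamma^{-r}\|G\|_r^r+C\mu(X)^{1-r}\|F\|_1^r.$$
Choose $K$ large, absorb the first term on the right, and let $t\to\infty$. ∎

For $E=L^s$, this extends the range $r<s$ of the known good-$\lambda$ method to $r<s+c\alpha^{-s}$.

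## 3. Interpolation

**Lemma 4.** Assume $(H_E)$, where $t^{-1/s}\notin E$ and $s>1$. Let $\varepsilon$ be given by Theorem 2 with $\alpha=2a^2$. Then $(I_q)$ holds for $2<q<2(s+\varepsilon)$.

*Proof.* By homogeneity, it suffices to show $\|h\|_q^q\le C\|h\|_2^2$ when $\|h\|_*\le1$ and $\|h\|_2^2\le\mu(X)$. As in [BZ], take
$$F=|h|^2,\qquad G_Q=2|B_Q^*h|^2,\qquad H_Q=2|A_Q^*h|^2.$$
Theorem 2 applies with $G\equiv2$. Fix $\lambda\ge2/\gamma$ larger than the weak type $(1,1)$ constant of $M$. Then $\Omega_\lambda\ne X$, and (4) gives
$$\mu\{|h|^2>K\lambda\}\le CK^{-s-\varepsilon}\|h\|_2^2,\qquad K\ge1.$$
Hence $\int_{|h|^2>\lambda}|h|^q\le C\|h\|_2^2$. The rest of the integral is at most $\lambda^{q/2-1}\|h\|_2^2$. ∎

The next lemma uses duality for the $K$-functional, as in [B], and the rank-one operators of [BZ, Corollary 5.8].

**Lemma 5.** Let $2<q<\infty$. If $(I_q)$ holds, every $p\in(q',2)$ is an interpolation exponent. Conversely, if $q'$ is an interpolation exponent, then $(I_q)$ holds.

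*Proof.* For a finite linear combination $g$ of atoms, let $\|g\|_{\rm fin}$ be the infimum of $\sum|\lambda_i|$ over its finite decompositions. For $f\in L^2$ and $t>0$, put
$$\mathcal K(t,f)=\inf_g\big(\|g\|_{\rm fin}+t\|f-g\|_2\big).$$
This is a seminorm in $f$. It is at most $t\|f\|_2$, and at most $1$ on atoms. By the Hahn–Banach theorem, for each $f$ there is $h\in L^2$ with
$$\mathcal K(t,f)=(f,h),\qquad\|h\|_2\le t,\qquad\|h\|_*\le1.$$
So $(I_q)$ gives, with $\vartheta=2/q$,
$$\mathcal K(t,f)\le Ct^\vartheta\big(1+t\mu(X)^{-1/2}\big)^{1-\vartheta}\|f\|_{q'}.\tag{8}$$

Let $T$ be sublinear. We may assume $N_1,N_2>0$, by enlarging them and passing to the limit. Since $\|Tg\|_1\le N_1\|g\|_{\rm fin}$, the decreasing rearrangement of $Tf$ satisfies
$$(Tf)^*(\tau)\le\frac{2N_1}{\tau}\|g\|_{\rm fin}+\frac{2N_2}{\sqrt\tau}\|f-g\|_2,\qquad0<\tau<\mu(X).$$
Take the infimum over $g$ and use (8) with $t=\sqrt\tau N_2/N_1$:
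$$(Tf)^*(\tau)\le C\tau^{-1/q'}N_2^\vartheta\big(N_1+N_2\mathbf 1_{\mu(X)<\infty}\big)^{1-\vartheta}\|f\|_{q'}.$$
Marcinkiewicz interpolation between this bound and weak type $(2,2)$ gives (1) for $q'<p<2$.

For the converse, let $Tf=(f,h)\mathbf 1_Z$, where $Z=X$ if $\mu(X)<\infty$ and $Z$ is any ball otherwise. Then $N_1=\|h\|_*\mu(Z)$ and $N_2=\|h\|_2\mu(Z)^{1/2}$. In (1) with $p=q'$ the powers of $\mu(Z)$ cancel, and taking the supremum over $f$ gives $(I_q)$. ∎

**Proof of Theorem B(1) and of the positive part of Theorem A.** For Theorem B(1), apply Lemmas 4 and 5 with $s=p'/2$. For Theorem A, apply them with $s=\sigma/2$ and $E=L^s$. In that case $2\varepsilon\ge ca^{-\sigma}$.

It remains to identify the real interpolation spaces. By $(H_\sigma)$, we have $\|h\|_*\le(1+a)\|h\|_\infty$ for $h\in L^2\cap L^\infty$. So atoms have $L^1$ norm at most $1+a$. Thus $H^1$ embeds in $L^1$, and it is complete, being a quotient of an $\ell^1$ space. In particular,
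$$(H^1,L^2)_{2/p',r}\subset(L^1,L^2)_{2/p',r}=L^{p,r}.$$

Now let $\mu(X)=\infty$ and choose $q\in(p',\sigma_*)$. By (8) and density, $L^{q'}$ embeds in $(H^1,L^2)_{2/q,\infty}$. Define $\zeta$ by $1/p=(1-\zeta)/q'+\zeta/2$. The reiteration theorem gives
$$L^{p,r}=(L^{q'},L^2)_{\zeta,r}\subset\big((H^1,L^2)_{2/q,\infty},L^2\big)_{\zeta,r}=(H^1,L^2)_{2/p',r}.\qquad∎$$

**Proof of Theorem C.** By Lemma 5, it suffices to show that $(I_q)$, with $q>2$, implies $(I_{q_1})$ for some $q_1>q$.

Let $\|h\|_*\le1$ and $\|h\|_2^2\le\mu(X)$. For $\lambda\ge1$, put $h_\lambda=(|h|-\lambda)_+\operatorname{sgn}h$. Since $|h-h_\lambda|\le\lambda$ and atoms are bounded in $L^1$, we have $\|h_\lambda\|_*\le C\lambda$. Apply $(I_q)$ to $h_\lambda$, and note that $|h|\le2|h_\lambda|$ where $|h|>2\lambda$. This gives a distribution inequality of Gehring's type:
$$\Psi(\lambda):=\int_{|h|>\lambda}|h|^q\le C_1\lambda^{q-2}\int_{|h|>\lambda}|h|^2,$$
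with $C_1\geq 1$.

Choose $K$ with $C_1K^{2-q}\le\frac12$, and split the last integral at height $K\lambda$:
$$\Psi(\lambda)\le C_1\big(\Psi(\lambda)-\Psi(K\lambda)\big)+\tfrac12\Psi(\lambda).$$
Thus $\Psi(K\lambda)\le(1-\frac1{2C_1})\Psi(\lambda)$. Since $\Psi(1)\le C_1\|h\|_2^2$, we get $\Psi(\lambda)\le C\lambda^{-\delta}\|h\|_2^2$ for some $\delta>0$. Hence $\|h\|_{q_1}^{q_1}\le C\|h\|_2^2$ for $q<q_1<q+\delta$. ∎

## 4. Sharpness

We prove Theorem B(2) using power weights, the usual extremals for Gehring's lemma. Let $X=[1,\infty)$ with the Euclidean distance and Lebesgue measure. Put $q=p'>2$ and $w(x)=x^{-1/q}$. Define
$$A_Qf=\frac{\int_Qfw}{\int_Qw}\,\mathbf 1_Q,\qquad\text{so that}\qquad A_Q^*h=\frac{\int_Qh}{\int_Qw}\,w\mathbf 1_Q.$$

Let $Q$ have endpoints $u<v$, and let $0<t<1$. We have $\int_Qw\ge|Q|w(v)$ and $u+t(v-u)\ge tv$. Therefore
$$|A_Q^*h(u+t(v-u))|\le t^{-1/q}\langle h\rangle_{2,Q}.$$
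This proves $(H_E)$ with $a^2=\|t^{-2/q}\|_E$. Since $q>2$, it also proves that the $A_Q$ are uniformly bounded on $L^2$.

Extend functions by zero to $(0,1)$, and put
$$Tf(x)=x^{-1/p}\int_1^xf(y)w(y)\,dy=\int_0^1f(tx)\,t^{-1/q}\,dt.$$
By Minkowski's inequality, $\|T\|_{2\to2}\le\int_0^1t^{-1/2-1/q}\,dt<\infty$.

An atom $\varphi$ associated with $Q$ is supported in $Q$ and satisfies $\int\varphi w=0$. So $T\varphi$ is supported in $Q$, and
$$\|T\varphi\|_1\le|Q|^{1/2}\|T\varphi\|_2\le C.$$
Atomic series converge in $L^1$, and $f\mapsto Tf(x)$ is continuous on $L^1$ for each $x$. Hence $T$ is bounded from all of $H^1$ to $L^1$.

However, $T\mathbf 1_{[1,2]}(x)=c\,x^{-1/p}$ for $x\ge2$, with $c>0$, and this function is not in $L^p$. This proves Theorem B(2).

Finally, take $E=L^{\sigma/2}$ and $q=\sigma+\sigma/(a^\sigma-1)$. Then $\|t^{-2/q}\|_E=(1-\sigma/q)^{-2/\sigma}=a^2$. This proves the last assertion of Theorem A. ∎

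## 5. Applications

### Strong type in the Blunck–Kunstmann criterion

Put $C_1(Q)=4Q$ and $C_j(Q)=2^{j+1}Q\setminus2^jQ$ for $j\ge2$.

**Corollary D.** Let $1<p_0<2$, and let $T$ be sublinear and bounded on $L^2$. Suppose that for every ball $Q$ and every $f\in L^2$ supported in $Q$,
$$\int_{X\setminus4Q}|TB_Qf|\,d\mu\le C\mu(Q)\langle f\rangle_{2,Q},\qquad\|A_Qf\|_{L^2(C_j(Q))}\le g_j(Q)\,\mu(2^{j+1}Q)^{1/2}\langle f\rangle_{p_0,Q},$$
where $\sum_{j\ge1}g_j(Q)\mu(2^{j+1}Q)\le C\mu(Q)$. Then there is $\delta>0$ such that $T$ is of strong type $(p,p)$ for $p_0-\delta<p\le2$.

*Proof.* The Cauchy–Schwarz inequality on each $C_j(Q)$ gives
$$|(A_Qf,h)|\le C\mu(Q)\langle f\rangle_{p_0,Q}\inf_QM_2h.$$
By duality, $(H_{p_0'})$ holds. The second hypothesis also gives $\|\varphi\|_2\le C\mu(Q)^{-1/2}$ for atoms associated with $Q$, so $\int_{4Q}|T\varphi|\le C$. With the first hypothesis, this shows $N_1<\infty$. Apply Theorem A. ∎

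The hypotheses of [A, Theorem 1.1] and of [BZ, Theorem 5.10] each imply those above. So for $p_0>1$, the endpoint estimate left open in [BZ, Remark 5.12] holds, even in strong form.

### Semigroups

Let $d$ be a metric and $m>1$. Let $S_t=e^{-tL}$ be a bounded analytic semigroup on $L^2$ satisfying the Davies–Gaffney estimates
$$\|\mathbf 1_U(tL)^jS_t\mathbf 1_V\|_{2\to2}\le C_j\exp\Big(-c_j\big(d(U,V)/t^{1/m}\big)^{m'}\Big),\qquad j=0,1,2,\dots,\tag{9}$$
for all measurable sets $U,V$. Fix an integer $\nu\ge\max(1,D/(2m))$. For a ball $Q$ of radius $r$, put $B_Q=(I-S_{r^m})^\nu$.

**Theorem E.** For $1<p<2$ the following are equivalent. In (a) and (b), $Q$ and $R$ range over all balls of a common radius $r>0$.

- (a) $\|\mathbf 1_QS_{r^m}\|_{p\to2}\le C\mu(Q)^{1/2-1/p}$.
- (b) The generalized Gaussian estimate holds:
$$\|\mathbf 1_QS_{r^m}\mathbf 1_R\|_{p\to2}\le C\mu(Q)^{1/2-1/p}\exp\big(-c(d(Q,R)/r)^{m'}\big).$$
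- (c) $(H_{p'})$ holds.
- (d) $p$ is an interpolation exponent.

The set of such $p$ is open.

*Proof.* Put $q=p'$ and $P_t=S_t^*$. We use (a) and (b) in their dual forms, as $L^2\to L^q$ bounds for $P_{r^m}\mathbf 1_Q$ and $\mathbf 1_RP_{r^m}\mathbf 1_Q$.

**(a)⇒(b).** Interpolating (a) with (9) would lose the exponent, so we iterate instead. We may assume $\ell=d(Q,R)/r\ge1$. Let $f_0$ be supported in $Q$ with $\|f_0\|_2=1$. Put
$$r_k=2^{-k}r,\qquad t_k=r_k^m,\qquad U_k=\{x:d(x,R)<2^{-k/2}\ell r\}.$$
Note that $f_0$ vanishes on $U_0$. For $k\ge1$, write
$$P_{t_{k-1}-t_k}f_{k-1}=g_k+f_k,$$
where $g_k$ is the part on $U_k$ and $f_k$ the part outside $U_k$. Then
$$P_{t_0}f_0=\sum_{k=1}^nP_{t_k}g_k+P_{t_n}f_n.$$

We have $d(U_k,X\setminus U_{k-1})\ge(\sqrt2-1)2^{k/2}\ell r_k$ and $t_{k-1}-t_k=(2^m-1)r_k^m$. So (9) gives
$$\|f_k\|_2\le C^k,\qquad\|g_k\|_2+\|\mathbf 1_RP_{t_k}f_k\|_2\le C^{k+1}e^{-c(2^{k/2}\ell)^{m'}}.$$
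In particular, $P_{t_n}f_n\to0$ in $L^2(R)$.

By doubling, $U_k\subset6\ell Q$ is covered by at most $C(2^k\ell)^D$ balls of radius $r_k$, each of measure at least $c(2^k\ell)^{-D}\mu(Q)$. Split $g_k$ among these balls and apply (a) to each piece. This gives
$$\|\mathbf 1_RP_{t_0}f_0\|_q\le\mu(Q)^{\frac1q-\frac12}\sum_{k\ge1}C^{k}(2^k\ell)^{2D}e^{-c(2^{k/2}\ell)^{m'}}\le C\mu(Q)^{\frac1q-\frac12}e^{-c'\ell^{m'}}.$$

**(b)⇒(c).** For a ball $R$ of radius $r$, the operator $A_R^*$ is a linear combination of $P_{jr^m}$, $1\le j\le\nu$. After enlarging $R$ by the factor $j^{1/m}$, it suffices to treat $j=1$.

Cover $X$ by balls $Q_i$ of radius $r$ centred at a maximal $r$-separated set. At most $C(n+1)^D$ of them satisfy $n\le d(Q_i,R)/r<n+1$. For these balls,
$$\mu(Q_i)\le C(n+1)^D\mu(R),\qquad\langle h\rangle_{2,Q_i}\le C(n+1)^{D/2}\inf_RM_2h.$$
Split $h$ among the $Q_i$ and sum (b). The result is $\langle P_{r^m}h\rangle_{q,R}\le C\inf_RM_2h$.

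**(c)⇒(d).** This is the endpoint case of Theorem A. That theorem gives (d) on a neighbourhood of $p$, so openness will follow from the equivalence.

**(d)⇒(a).** Let $f$ be supported in $Q$ with $\|f\|_2=\mu(Q)^{1/2}$, and put $h=P_{r^m}f$. We claim that $\|h\|_*\le C$.

Let $R$ be a ball of any radius $\rho$. Put $\delta=d(Q,R)$ and $\bar r=\max(r,\rho)$. If $\rho\ge r$, expand $B_R^*h$ as a linear combination of $P_{r^m+j\rho^m}f$, $0\le j\le\nu$. If $\rho<r$, write
$$B_R^*h=\int_{[0,\rho^m]^\nu}(L^*)^\nu P_{r^m+\tau_1+\dots+\tau_\nu}f\,d\tau.$$
In both cases (9) gives
$$\|\mathbf 1_RB_R^*h\|_2\le C(\rho/\bar r)^{m\nu}e^{-c\delta/\bar r}\mu(Q)^{1/2}.$$
By doubling, $\mu(Q)\le C((\bar r+\delta)/\rho)^D\mu(R)$. Since $m\nu\ge D/2$, the claim follows.

Also $\|h\|_2\le C\mu(Q)^{1/2}\le C\mu(X)^{1/2}$. By Lemma 5, $(I_q)$ holds, and it gives $\|h\|_q\le C\mu(Q)^{1/q}$. This is (a). ∎

### Elliptic operators

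Let $L=-\operatorname{div}(A\nabla)$ on $\mathbb R^n$, with $A$ bounded, measurable, complex and uniformly elliptic. Put
$$\mathcal J(L)=\Big\{p\in(1,\infty):\sup_{t>0}\|e^{-tL}\|_{p\to p}<\infty\Big\}.$$
We use three facts from [A]:

- $\mathcal J(L)$ is an interval with $2$ in its interior. Its endpoints are denoted $p_\pm(L)$.
- The estimates (9) hold with $m=2$.
- If $p\in\mathcal J(L)$ and $p<2$, then $\|e^{-tL}\|_{p\to2}\le Ct^{-\frac n2(\frac1p-\frac12)}$ [A, Proposition 3.2].

Auscher [A] showed that the range of $L^p$-boundedness of the Riesz transform $\nabla L^{-1/2}$ is open. We obtain the same statement for the semigroup.

**Corollary F.** $\mathcal J(L)=(p_-(L),p_+(L))$. That is, the semigroup is never uniformly bounded at a critical exponent lying in $(1,\infty)$.

*Proof.* Let $p\in\mathcal J(L)$ with $p<2$. The third fact gives condition (a) of Theorem E. Hence (b) holds for some $p_1\in(1,p)$. By Hölder's inequality, for cubes $Q,R$ in a grid of side $\sqrt t$,
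$$\|\mathbf 1_Qe^{-tL}\mathbf 1_R\|_{p_1\to p_1}\le Ce^{-c\,d(Q,R)^2/t}.$$
Young's inequality on $\mathbb Z^n$ now shows $p_1\in\mathcal J(L)$. For $p>2$, apply the same argument to $L^*$ and $p'$. ∎
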